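# Intrinsic ultracontractivity and ground states for arbitrary symmetric stable operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be any nondegenerate symmetric $\alpha$-stable operator on $\mathbb R^d$, and let $V(x)\asymp q(|x|)$ with $q$ nondecreasing and unbounded. We prove that $e^{t(L-V)}$ is intrinsically ultracontractive if and only if $q(r)/\log r\to\infty$. No regularity of the spectral measure or of $q$ is needed. For doubling $q$ we determine the ground state up to constants. We also solve both problems for the $N$-particle relativistic operator.

## 1. Introduction

Let $X$ be a symmetric pure-jump Lévy process in $\mathbb R^d$ with generator $L$, Lévy measure $\nu$ and semigroup $P_t$. All processes considered have bounded, continuous, positive densities $p_t$. For a locally bounded Borel function $V\ge0$ tending to infinity, put
$$e_V(t)=\exp\Big(-\int_0^tV(X_s)\,ds\Big),\qquad T_tF(x)=E^x[e_V(t)F(X_t)].$$
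It is standard that $T_t$ is compact on $L^2$ and has a symmetric kernel $u_t(x,y)\le p_t(y-x)$. The ground state $\varphi$ is bounded, continuous and positive, and $T_t\varphi=e^{-\lambda t}\varphi$ with $\lambda\geq 0$. We normalise $\sup\varphi=1$.

The semigroup is *intrinsically ultracontractive* (IU) if
$$u_t(x,y)\le C_t\varphi(x)\varphi(y)\tag{1}$$
for every $t>0$. This is equivalent to the corresponding two-sided bound for every $t>0$ [DS, Theorem 3.2]. It is *eventually IU* if (1) holds for some $t$.

### Previous results

Sharp IU criteria and ground state estimates are known when $\nu$ has a sufficiently regular density [KSi, KK, KL, KSc]; see also [CW].

For singular $\nu$, Kulczycki and Sztonyk [KSz] treated $L=-(-\partial_1^2)^{\alpha/2}-(-\partial_2^2)^{\alpha/2}$ on $\mathbb R^2$. They assumed that $V=q(|x|)$, with $q$ continuous, nondecreasing, unbounded, and $q(r+1)\le C(q(r)+1)$. They proved that IU is equivalent to $q(r)/\log r\to\infty$, and that under this condition
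$$\varphi(x)\asymp\frac{(1+|x_1|)^{-1-\alpha}(1+|x_2|)^{-1-\alpha}}{(1+q(\min_i|x_i|))\,(1+q(|x|))}.\tag{2}$$
They posed the case of general symmetric stable operators on $\mathbb R^d$ as an open question, and named the $N$-particle relativistic operator as their main motivation.

The recent preprint [G] gives ground state estimates for a class of state-dependent Lévy-type processes. I have seen only excerpts of it. It may overlap with the cylindrical special case of the results below, and I claim no priority for that case.

### New results

Let $0<\alpha<2$, and let $\sigma$ be any finite measure on $S^{d-1}$ whose support spans $\mathbb R^d$. For a function $g\geq0$ put
$$\mu_g(A)=\int\sigma(d\theta)\int_{\mathbb R}1_A(r\theta)\,g(|r|)\,dr .$$
In Theorems 1 and 2, $X$ is the stable process with $\nu=\mu_{r^{-1-\alpha}}$. We assume
$$C_V^{-1}q(|x|)\le V(x)\le C_Vq(|x|),\tag{3}$$
where $q:[0,\infty)\to[1,\infty)$ is nondecreasing and unbounded. The normalisation $q\ge1$ is harmless, since a constant may be added to $V$.

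**Theorem 1.** *Let $a=\liminf_{r\to\infty}q(r)/\log r$. The semigroup is IU if and only if $a=\infty$. It is eventually IU if and only if $a>0$.*

Write $B$ for the closed unit ball, $f(r)=(1+r)^{-1-\alpha}$, and $\mu=\mu_f$.

**Theorem 2.** *Suppose also that $q(2r)\le Cq(r)$. With $N=4^{2d+1}$ and $x_j=x+z_1+\dots+z_j$,*
$$\varphi(x)\asymp\int\frac{1_B(x_N)}{q(|x_0|)\cdots q(|x_{N-1}|)}\,\mu(dz_1)\cdots\mu(dz_N).\tag{4}$$
*Put $g=f/q$. The formula simplifies in two cases.*

*(i) If $d=2$, then $\varphi(x)\asymp(\mu_g*\mu_g)(x+B)$ for every $\sigma$.*

*(ii) If $\sigma$ has finite support, then $\varphi(x)\asymp\sum_e\prod_{i=1}^dg(|t_i^e(x)|)$. Here $e$ runs over the bases contained in $\operatorname{supp}\sigma$, and $t^e_i(x)$ are the coordinates of $x$ in $e$.*

For sums of operators acting in separate variables, doubling is not needed. Let $x=(x_1,\dots,x_n)\in\mathbb R^{d_1}\times\dots\times\mathbb R^{d_n}$ and
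$$L=-\sum_{i=1}^n\big[(-\Delta_{x_i}+m_i^2)^{\alpha_i/2}-m_i^{\alpha_i}\big],\qquad m_i\ge0,\quad 0<\alpha_i<2.\tag{5}$$
Put $F(x)=\prod_iF_i(x_i)$, where
$$F_i(y)=\begin{cases}(1+|y|)^{-d_i-\alpha_i},&m_i=0,\\ e^{-m_i|y|}(1+|y|)^{-(d_i+\alpha_i+1)/2},&m_i>0.\end{cases}$$
Let $x^S$ be $x$ with the blocks outside $S$ set to zero. Call a function $U$ *moderate* if $U(x+h)\le CU(x)$ for all $x$ and $|h|\le1$.

**Theorem 3.** *Let $L$ be as in (5). Let $V\asymp U$, where $U\ge1$ is moderate, tends to infinity, and is a function of $(|x_1|,\dots,|x_n|)$ nondecreasing in each variable. Then*
$$\varphi(x)\asymp F(x)\sum_{\pi\in \mathfrak S_n}\prod_{k=1}^n\frac1{U(x^{\{\pi(1),\dots,\pi(k)\}})}.\tag{6}$$
*The semigroup is IU if and only if $U(x)/\log(1/F(x))\to\infty$ as $|x|\to\infty$.*

If $U=q(|x|)$, the sum in (6) is comparable to the term that lists the blocks in increasing order of size. This recovers (2), without the logarithmic growth condition. For the relativistic operator ($d_i=3$, $\alpha_i=1$, $m_i>0$), the criterion becomes $q(r)/r\to\infty$.

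Thus Theorem 1 answers the IU part of the question in [KSz], for a larger class of potentials than was considered there. Theorem 2 answers the ground state part for doubling $q$. I do not claim a sharp ground state estimate for general $\sigma$ and non-doubling $q$.

**Conventions.** Constants $c,C$ may change from line to line. For a closed set $D$, $\tau_D$ is its first *entrance* time. Symmetry and boundedness of $u_t$ give $u_{3t}(x,y)\le C_tT_t1(x)T_t1(y)$. Hence
$$T_t1\le C\varphi\quad\Longrightarrow\quad\text{(1) holds at time }3t.\tag{7}$$

## 2. A comparison lemma

In this section $\mu$ is any nonzero finite symmetric measure with $c\mu\le\nu$ and $\nu|_{\{|z|>1\}}\le C\mu$.

**Lemma 4.** *Let $V\asymp U$ with $U\ge1$ moderate, and put $KG=U^{-1}(\mu*G)$.*

*(a) For every $n$ and every bounded Borel set $D$, we have $\varphi\ge cK^n1_D$.*

*(b) There is $\varepsilon\in(0,1)$ with the following property. Suppose that $\Phi$ is bounded, positive and moderate, and that $\mu*\Phi\le\varepsilon U\Phi$ outside some ball. Then $\varphi\le C\Phi$. Moreover, there is a closed ball $D_0$ such that, for all closed $D\supset D_0$,*
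$$E^x[e_{V/2}(\tau_D)\Phi(X_{\tau_D});\ \tau_D<\infty]\le C\Phi(x).\tag{8}$$

*Proof.* (a) Write $X=x+Y+Z$ with independent summands, where $Z$ is compound Poisson with Lévy measure $c\mu$. Choose $r_0$ with $P(\sup_{s\le1}|Y_s|<r_0)\ge\frac12$, and put $\varphi_r(x)=\inf_{B(x,r)}\varphi$. Stop the martingale $e^{\lambda t}e_V(t)\varphi(X_t)$ at the first jump of $Z$ or at time 1, whichever comes first. This gives
$$\varphi(x)\ge c\int_0^1e^{-CsU(x)}ds\ (\mu*\varphi_{r_0})(x)\ge cK\varphi_{r_0}(x).$$
Hence $\varphi_r\ge c_rK\varphi_{r+r_0}$. Iterate, and use $\varphi_{nr_0}\ge c1_D$.

(b) Let $\psi=\eta*\Phi$, where $\eta$ is a smooth probability density supported in $B$. Then $\psi\asymp\Phi$ and $|D^2\psi|\le C_\Phi\Phi$. Outside a ball, the jumps of size at most 1 contribute at most $C_\Phi\psi$ to $L\psi$. The other jumps contribute at most $C\eta*\mu*\Phi\le C'\varepsilon V\psi$, where $C'$ does not depend on $\Phi$.

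Take $\varepsilon\le1/(4C')$. Outside a large closed ball $D_0$ we then have $L\psi\le V\psi/2$ and $V\ge2\lambda+2$. By Itô's formula, $e_{V/2}(t)\psi(X_t)$ stopped at $\tau_{D_0}$ is a nonnegative supermartingale. This proves (8). With $\tau=\tau_{D_0}$, since $\varphi\le C\Phi$ on $D_0$,
$$\varphi(x)\le E^x[e_{V/2}(t\wedge\tau)\varphi(X_{t\wedge\tau})]\le C\Phi(x)+e^{-t}.$$
Let $t\to\infty$. ∎

## 3. The geometry of stable jumps

In Sections 3–5, $X$ is stable and $\mu=\mu_f$. We use the standard bound
$$P^0\big(\sup_{v\le s}|X_v|\ge r\big)\le Csr^{-\alpha}.\tag{9}$$

Fix a basis contained in $\operatorname{supp}\sigma$ and small neighbourhoods $\Theta_1,\dots,\Theta_d$ of its vectors. Call the elements of $\prod_i\Theta_i$ *frames*. Frames form a set of positive $\sigma^{\otimes d}$-measure, and the following hold uniformly over them.

* **(F1)** Every $v$ can be written as $\sum r_i\theta_i$ with $\sum|r_i|\le C|v|$.
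* **(F2)** For each unit vector $e$, some $i$ has $|e\cdot\theta_i|\ge c$. Hence, for each $x$, one of the lines $x+\mathbb R\theta_i$ passes within $(1-\gamma)|x|$ of the origin, where $\gamma>0$ is fixed.

Let $g:[0,\infty)\to(0,\infty)$ be nonincreasing and integrable, with $g(r)\le Cg(2r)$. Integrating (F1) and (F2) over frames gives
$$\mu_g^{*d}(dy)\ge c\,g(|y|)^d\,dy,\qquad \mu_g*1_B\ge c1_B.\tag{10}$$
Put $\Psi_g=\mu_g^{*d}*1_B$. Let $\xi_\theta$ be the image of $g(|r|)dr$ under $r\mapsto r\theta$. The next lemma adapts the elimination step in Carathéodory's theorem on convex hulls.

**Lemma 5.** *If the unit vectors $\theta_1,\dots,\theta_n$ are linearly dependent, then*
$$\xi_{\theta_1}*\dots*\xi_{\theta_n}\le C_n\sum_{p=1}^n\ \mathop{\ast}_{i\ne p}\xi_{\theta_i},$$
*with $C_n$ independent of the vectors. In particular, $\mu_g^{*(d+1)}\le C\mu_g^{*d}$.*

*Proof.* Let $\sum a_i\theta_i=0$ be a nontrivial relation. Partition the space of lengths $r\in\mathbb R^n$ according to the first index $p$ minimising $|r_p/a_p|$ among those with $a_p\ne0$. On the $p$-th piece put $r_i'=r_i-a_ir_p/a_p$. Then
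$$r_p'=0,\qquad \sum r_i'\theta_i=\sum r_i\theta_i,\qquad |r_i'|\le2|r_i|.$$
So $g(|r_i|)\le Cg(|r_i'|)$. For fixed $r_p$, the map $(r_i)_{i\ne p}\mapsto(r'_i)_{i\ne p}$ is a translation. Change variables and integrate out $r_p$. For the last assertion take $n=d+1$ and integrate over the directions. ∎

The following consequence holds for every spectral measure. For estimates under additional hypotheses on $\sigma$, see [W].

**Proposition 6.** *We have $p_1(x)\asymp\mu^{*d}(x+B)$. Moreover, $p_{2t}\le Cp_t$ for all $t>0$.*

*Proof.* Write $X_1-X_0=Y_1+Z_1$, where $Z$ collects the jumps larger than 1. The characteristic function of $Y_1$ is a Schwartz function, so its density is one too. By (10) this density is at most $C\Psi_f$. Lemma 5 gives
$$p_1\le C\sum_{j\ge0}\frac{C^j}{j!}\,\mu^{*j}*\Psi_f\le C\Psi_f.$$

Conversely, split $\nu$ as $(\nu-\mu/2)+\mu/2$. Since $\nu-\mu/2\ge\nu/2$, the first component has a positive continuous density at time 1, which is at least $c1_B$. The law of the second dominates $c\mu^{*d}$. Hence $p_1\ge c\Psi_f$.

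Replacing $\sigma$ by $2\sigma$ gives $p_2\asymp\Psi_f\asymp p_1$. Scaling completes the proof. ∎

**Lemma 7.** *There are $c,M_0>0$ with the following property. Let $R\ge2$, $0<\rho\le1\le\ell$, $0<s\le c\rho^\alpha$, and $D=\{|y|\le R-\rho\}$. For $x\in D$ and $G\ge0$,*
$$E^x\big[G(X_s);\ \sup_{v\le s}|X_v|<R\big]\ge c\,(s\rho/\ell)^{M_0}\int_{D\cap B(x,\ell)}G.$$

*Proof.* A *round* along a frame is a sequence of $d$ segments, possibly of length zero, parallel to its successive vectors.

Given any sequence of frames, any point of a closed ball can be joined to the centre, inside the ball, by a fixed number of rounds. Indeed, by (F2) one segment reaches the concentric ball of relative radius $1-\gamma$. Divide the remaining displacement into a fixed large number of equal parts and apply (F1) to each. The same construction works from the centre to the point.

Let $y\in D\cap B(x,\ell)$ and $\kappa=\min(1,\ell/(R-\rho))$. The balls $(1-\kappa)x+\kappa D$ and $(1-\kappa)y+\kappa D$ lie in $D$ and contain $x$ and $y$ respectively. They have radius at most $\ell$ and contain each other's centres. Hence there is a fixed $J$ such that, for any $J$ frames, $x$ is joined to $y$ in $D$ by $J$ rounds. These consist of $n=Jd$ segments, each of length at most $2\ell$.

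Write $X=x+Y+Z$, where $Z$ has Lévy measure $\mu$. Fix a small $\delta>0$. By (9), if the constant $c$ in $s\le c\rho^\alpha$ is small, then $\sup_{v\le s}|Y_v|\le\delta\rho$ with probability at least $\frac12$. Condition on such a path $Y$.

Require $Z$ to make exactly $n+d$ jumps by time $s$, with directions forming $J+1$ frames. Require the first $n$ signed lengths to be within $\delta\rho$ of those constructed above. By (F1), the last $d$ jumps can place $X_s$ at any point of $B(y,\delta\rho)$ using lengths at most $C\delta\rho$, and they do so with density bounded below. For small $\delta$, the whole path stays within $\rho/2$ of $D$. The expectation is therefore at least
$$c\,s^{n+d}(\rho\,\ell^{-1-\alpha})^n\int_{B(y,\delta\rho)}G.$$
Finally, $C(\ell/\rho)^d$ such balls cover $D\cap B(x,\ell)$. ∎

## 4. Proof of Theorem 1

### 4.1. Necessity

Suppose (1) holds at time $t$. Choose $r_0$ with $P^0(\sup_{s\le t}|X_s|<r_0)\ge\frac12$. For $|x|\le r-r_0$,
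$$\tfrac12e^{-tC_Vq(r)}\le T_t1_{B(x,r_0)}(x)\le C\varphi(x)\int_{B(x,r_0)}\varphi .$$
Integrating in $x$ gives $r^de^{-tC_Vq(r)}\le C\|\varphi\|_2^2$ for large $r$. Hence $a\ge d/(tC_V)$, which proves both necessity statements.

### 4.2. Shells

From now on $a>0$. The index $k$ is large, and constants do not depend on it. Put
$$R_k=\sup\{r:q(r)\le2^k\},\qquad\rho_k=2^{-4k/\alpha},\qquad w_k=\log(2^kR_k),\qquad\beta_k=2^{k-2}/C_V,$$
$$B_k=\{|x|\le R_k-\rho_k\},\qquad\Gamma_k=\{R_k-\rho_k<|x|\le R_k\}.$$
The balls $B_k$ increase to $\mathbb R^d$, the sequence $w_k$ increases, and
$$\limsup_k2^{-k}w_k\le1/a,\qquad V\ge2\beta_k\ \text{ on }\{|x|>R_{k-1}\}.\tag{11}$$

Apply Lemma 7 with $R=R_k$, $\rho=\rho_k$ and $s=c2^{-4k}$. Use $\varphi\ge T_s\varphi$, and $V\le C_V2^k$ on $\{|x|<R_k\}$. For a fixed $M$ we obtain
$$\int_{B_k\cap B(x,\ell)}\varphi\le(2^k\ell)^M\varphi(x),\qquad\varphi(x)\ge e^{-Mw_k}\qquad(x\in B_k,\ \ell\ge1).\tag{12}$$
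The second inequality follows from the first with $\ell=2R_k$, after enlarging $M$.

Let $O_t(A)=\int_0^t1_A(X_s)ds$. A spherical shell of thickness $h$ meets each unit cube in measure at most $Ch$. The small-jump part of $X_1$ has a Schwartz density. By scaling,
$$P^x(X_t\in\Gamma_k)\le\min(1,C\rho_kt^{-1/\alpha})\le C\rho_k^{\alpha/2}t^{-1/2}.$$
Thus $\sup_xE^xO_1(\Gamma_k)\le C4^{-k}$. Khas'minskii's lemma states that a nonnegative additive functional $A$ with $\sup_xE^xA_1\le\frac12$ satisfies $\sup_xE^xe^{A_1}\le2$. Hence
$$\sup_xE^x\exp\big(c4^kO_1(\Gamma_k)\big)\le2.\tag{13}$$

Let $Q^x$ denote the law, and the expectation, of the ground state process:
$$dQ^x=e^{\lambda t}e_V(t)\frac{\varphi(X_t)}{\varphi(x)}\,dP^x\quad\text{on }\mathcal F_t.$$
This process is conservative and strong Markov.

### 4.3. The main estimate

**Proposition 8.** *There are $b_k\ge0$ with $\sum_k2^{-k}b_k<\infty$ such that*
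$$\sup_xQ^x\exp\big(\tfrac12\beta_kO_1(B_k\setminus B_{k-1})\big)\le e^{b_k}.$$

*Proof.* By the strong Markov property we may assume $x\in B_k$. We have $B_k\setminus B_{k-1}\subset\Gamma_{k-1}\cup\Omega$, where $\Omega=B_k\cap\{|y|>R_{k-1}\}$.

By (12) and (13), $Q^x\exp(c4^{k-1}O_1(\Gamma_{k-1}))\le2e^{\lambda+Mw_k}$. Since $w_k=O(2^k)$, Jensen's inequality gives $Q^x\exp(\beta_kO_1(\Gamma_{k-1}))\le C$. By Cauchy–Schwarz, it remains to estimate
$$I=Q^x\exp(\beta_kO_1(\Omega)).$$
Since $\beta_k1_\Omega\le V/2$,
$$I\le e^\lambda P_1\varphi(x)/\varphi(x).\tag{14}$$

**Case 1: $R_k\le4^k$.** Then (12) and (14) give $\log I\le Ck$.

**Case 2: $\log R_{2k}\ge(2+M/\alpha)w_k$.** Put $s=4^{-k}$. On paths that stay in $\{|y|<R_{2k}\}$ until time $s$, we have $e_V(s)\ge e^{-C_V}$. Since $R_{2k}\ge2R_k$, (9) and (12) give
$$P_s\varphi(x)\le e^{C_V}T_s\varphi(x)+CR_{2k}^{-\alpha}\le C\varphi(x).$$
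By Proposition 6, $P_1\varphi\le C^{2k}P_s\varphi$. Again $\log I\le Ck$.

**Case 3: all other $k$.** Call these indices *steep*. They satisfy
$$R_k>4^k,\qquad w_{2k}\le(4+M/\alpha)w_k.\tag{15}$$
Put $R=R_k$, $A=k^2$ and $n=\lceil C_1w_k/k+2^{k/2}\rceil$, where $C_1$ is a large constant. Since $n=O(2^k)$, we have $2\le n\le R/4$. We claim that
$$\log I\le C(k+n\log k+2^k/k^2).\tag{16}$$
The idea is to shrink each path slightly towards the origin and run its large jumps $A$ times faster.

*Step 1: discarding atypical paths.* Differentiating $\exp(\beta_kO_t(\Omega))$ in $t$ gives
$$I\le e^{\beta_k2^{-k}}+\frac{\beta_ke^\lambda}{\varphi(x)}\sup_{2^{-k}\le t\le1}I_t,\qquad I_t=E^x\big[e_{V/2}(t)(\varphi1_{B_k})(X_t)\big].\tag{17}$$
Fix such a $t$. Write $X=x+Y+Z$, where $Z$ collects the jumps larger than 1. Let $\mathcal N$ be the number of these jumps in $[0,t]$.

The variable $\mathcal N$ and the coordinates of $\pm Y_1$ have moment generating functions at most $\exp(Ce^\zeta)$ at $\zeta>0$. Taking $\zeta=\log n$ and using the Markov and Doob inequalities, we get
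$$P(\mathcal N>n)+P\big(\sup_{s\le1}|Y_s|>n\big)\le Ce^{-cn\log n}\le e^{-Mw_k}\le\varphi(x).$$
The middle inequality holds for large $C_1$, because $\log n\ge\frac k2\log2$.

The density of $Y_t$ is at most $Cp_t\le C2^{kd/\alpha}$. Put
$$\tilde q(z)=q((|z|-n)_+),\qquad J(z)=\int_{B_k\cap B(z,n)}\varphi .$$
Integrating out $Y$ gives
$$I_t\le\varphi(x)+e^{Ck}G,\qquad G=E\Big[\exp\Big(-\frac1{2C_V}\int_0^t\tilde q(x+Z_s)ds\Big)J(x+Z_t);\ \mathcal N\le n\Big].\tag{18}$$

*Step 2: shrinking.* Let $\kappa=1-2n/R\in[\frac12,1)$. If $z'=\kappa z+h$ with $|h|\le1$, then
$$q(|z'|)\le2^k+\tilde q(z),\qquad J(z)\le e^{Ck}\varphi(z').\tag{19}$$
For the first inequality, note that $|z'|<R$ if $|z|<R$, while $|z'|\le|z|-n$ if $|z|\ge R$. For the second, $J(z)>0$ forces $|z|\le R+n$. Then $|z'|\le R-n+1$, so $z'\in B_k$, and also $|z'-z|\le3n$. Now apply (12) at $z'$ with $\ell=4n$.

*Step 3: speeding up.* The process $Z'_s=\kappa Z_{As}$ is compound Poisson with Lévy measure $A\kappa^\alpha\nu|_{\{|z|>\kappa\}}$, and $1\le A\kappa^\alpha\le A$. Compare its law on $[0,t/A]$ with that of the compound Poisson process with Lévy measure $\nu|_{\{|z|>\kappa\}}$. The density of the former with respect to the latter is at most $A^n$ on paths with at most $n$ jumps.

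Let $Y'$ be an independent symmetric process with Lévy measure $\nu|_{\{|z|\le\kappa\}}$. By Doob's inequality, $\sup_{s\le1/A}|Y_s'|\le\frac12$ with probability at least $\frac12$. Let $y\in B(\kappa x,\frac12)$. On this event, for $s\le t/A$,
$$X'_s:=y+Y'_s+Z'_s=\kappa(x+Z_{As})+h_s,\qquad|h_s|\le1.$$
By (19),
$$\int_0^{t/A}V(X'_s)ds\le\frac{C_V2^k}A+\frac{C_V}A\int_0^t\tilde q(x+Z_s)ds,\qquad \varphi(X'_{t/A})\ge e^{-Ck}J(x+Z_t).$$
Since $A\ge2C_V^2$ for large $k$, it follows that
$$\varphi(y)\ge T_{t/A}\varphi(y)\ge\tfrac12A^{-n}e^{-C_V2^k/A-Ck}\,G.$$
Integrate over $y\in B(\kappa x,\frac12)\subset B_k\cap B(x,3n)$ and use (12). This yields
$$G\le A^ne^{C_V2^k/A+Ck}\varphi(x).$$
Together with (17) and (18), this proves (16).

**Summation.** By the three cases, it suffices to show that
$$\sum_{k\text{ steep}}2^{-k}w_k\frac{\log k}k<\infty.$$
Let $k_*$ be the first steep index in $[2^j,2^{j+1})$, if there is one. For every $k$ in this interval, (15) and (11) give
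$$w_k\le w_{2k_*}\le Cw_{k_*}\le C2^{k_*}.$$
So the interval contributes at most $Cj2^{-j}\sum_{k\ge k_*}2^{k_*-k}\le Cj2^{-j}$. This is summable in $j$. ∎

### 4.4. Sufficiency

Let $\tau_k=\tau_{B_k}$. Then $\tau_k\wedge1\le\sum_{j>k}O_1(B_j\setminus B_{j-1})$. Apply Hölder's inequality with the exponents $2^{j-k}$, $j>k$, whose reciprocals sum to 1. By Proposition 8,
$$\sup_xQ^xe^{\beta_k(\tau_k\wedge1)/2}\le\exp\Big(2^k\sum_{j>k}2^{-j}b_j\Big)=e^{o(2^k)}.$$
Fix $t>0$. Splitting $[0,t]$ into $\lceil t\rceil$ equal intervals and using the Markov property, we get
$$\sup_xQ^x(\tau_k>t)\le e^{-t\beta_k/2+o(2^k)}.\tag{20}$$
By (11) and (13), for all $y$,
$$E^y[e_V(t);\ \tau_{k-1}>t]\le e^{-t\beta_k}E^ye^{\beta_kO_t(\Gamma_{k-1})}\le2^{\lceil t\rceil}e^{-t\beta_k}.\tag{21}$$
By (12), for every event $\mathcal E\in\mathcal F_{\tau_k}$ contained in $\{\tau_k\le2t\}$,
$$E^x[e_V(\tau_k);\ \mathcal E]\le e^{Mw_k}\varphi(x)\,Q^x(\mathcal E).\tag{22}$$

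As in [KSi, KSz], we classify paths by the innermost region they visit. Fix a large $k_0$. The events $\{\tau_{k_0}\le2t\}$ and $\{\tau_k\le2t<\tau_{k-1}\}$, $k>k_0$, partition the path space. By (22), the first contributes at most $C\varphi(x)$ to $T_{2t}1(x)$.

On the $k$-th event, use (20) and (22) if $\tau_k>t$. If $\tau_k\le t$, use the strong Markov property at $\tau_k$, then (21) and (22). Altogether,
$$T_{2t}1(x)\le C_t\varphi(x)\Big(1+\sum_{k>k_0}e^{Mw_k-t\beta_k/2+o(2^k)}\Big).$$
By (11), the series converges when $t>8C_VM/a$. If $a=\infty$, this covers every $t>0$. Now (7) proves Theorem 1. ∎

## 5. Proof of Theorem 2

Put $U(x)=q(|x|)$, which is moderate, and let $K$ be as in Lemma 4. The right side of (4) is $K^N1_B(x)$, so the lower bound is Lemma 4(a).

For $\Lambda\ge1$ put $W=\Lambda+U$ and $K_\Lambda G=W^{-1}(\mu*G)$. By doubling, $|x'|\le C|x|$ implies $W(x')\le C'W(x)$, uniformly in $\Lambda$.

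**Lemma 9.** *For $G\ge0$, we have $K_\Lambda^{N+1}G\le C\Lambda^{-1}\sum_{n=0}^NK_\Lambda^nG$, with $C$ independent of $\Lambda$.*

*Proof.* The left side is an integral over paths $x_0,\dots,x_{N+1}$ with jumps $r_i\theta_i$ and weight $\prod_{i\le N}W(x_i)^{-1}$. We shorten each path while keeping its endpoints. Let $m=2d+1$.

*Step 1: a ladder.* There are indices $i_0<\dots<i_m$ satisfying one of the following:

* (D) $|x_{i_j}|\le|x_i|$ whenever $i_0\le i\le i_j$;
* (A) $|x_{i_j}|\le|x_i|$ whenever $i_j\le i\le i_m$.

To see this, select an index minimising $|x_i|$, keep the longer of the two remaining index intervals, and repeat within it. There are at least $2^{2m}$ indices, so we can select $2m+1$ times. At least $m$ of the first $2m$ selected indices lie on the same side of the last one. Together with the last one, they satisfy (D) if they lie to its right, and (A) otherwise.

*Step 2: deleting a block.* Block $j$, for $1\le j\le m$, consists of the jumps leading from $x_{i_{j-1}}$ to $x_{i_j}$. Let $v_j$ be their sum and $n_j$ their number.

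Among the $v_j$, choose a basis $(v_j)_{j\in I}$ of their span with maximal volume. Among the remaining vectors, choose a basis $(v_j)_{j\in J}$ of their span in the same way. Since $m>2d$, some index $p$ lies outside $I\cup J$. By Cramer's rule,
$$v_p=\sum_{j\in I}a_jv_j=\sum_{j\in J}a_jv_j,\qquad|a_j|\le1.$$
Put $\kappa_p=0$, $\kappa_j=1+a_j/2\in[\frac12,\frac32]$ for $j\in I\cup J$, and $\kappa_j=1$ otherwise. Delete block $p$, and multiply all jumps in each other block $j$ by $\kappa_j$. Since $\sum\kappa_jv_j=\sum v_j$, the path is unchanged outside the blocks.

*Step 3: the weights.* In case (D), a surviving jump in block $j$ that started at $x_i$ now starts at
$$x_i'=x_{i_m}-\sum_{l>j}\kappa_lv_l-\kappa_j(x_{i_j}-x_i).$$
By (D), $|x_i'|\le C|x_i|$.

In case (A), a surviving jump in block $j$ that ended at $x_i$ now ends at
$$x_i'=x_{i_0}+\sum_{l<j}\kappa_lv_l+\kappa_j(x_i-x_{i_{j-1}}),$$
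and again $|x'_i|\le C|x_i|$. The products of $W^{-1}$ over starting points and over ending points differ by the factor $W(x_{N+1})/W(x_0)$, which is the same for both paths.

Each deleted factor is at most $1/\Lambda$. So in both cases the old weight is at most $C/\Lambda$ times the new weight.

*Step 4: changing variables.* Partition the paths into finitely many measurable pieces according to the ladder, its type, and $I,J,p$. Work on one piece. Write the vector of signed lengths in block $j$ in polar coordinates as $s_j\omega_j$, with $s_j>0$ and $\omega_j\in S^{n_j-1}$. Then $v_j=s_je_j$, where $e_j$ depends only on $\omega_j$ and the directions.

Fix all variables except $(s_j)_{j\in I\cup J}$. The numbers $a_js_j$ are the coordinates of $v_p$ in $(e_j)_{j\in I}$ and in $(e_j)_{j\in J}$, so they are now constants. Hence $(s_j)\mapsto(\kappa_js_j)$ is a translation. The radial density $s_j^{n_j-1}\prod_lf(s_j|\omega_{j,l}|)$ changes by a bounded factor, because $\kappa_j\in[\frac12,\frac32]$.

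Change variables, and then integrate out the deleted block, whose total mass is $\mu(\mathbb R^d)^{n_p}$. The piece contributes at most $C\Lambda^{-1}K_\Lambda^{N+1-n_p}G(x_0)$. ∎

**The upper bound in (4).** Take $A=4/\varepsilon$, with $\varepsilon$ from Lemma 4, and put
$$\Phi=\sum_{n=0}^NA^nK_\Lambda^n1_B.$$
Fix $\Lambda$ so large that Lemma 9 gives $AK_\Lambda\Phi\le2\Phi$. Then $\mu*\Phi\le\varepsilon U\Phi$ wherever $U\ge\Lambda$.

The function $\Phi$ is bounded. By (10), $K1_B\ge c1_B$, so $\Phi\asymp K^N1_B$. By (F1), $1_{2B}\le CK^d1_B$. Translating paths by $h$, $|h|\le1$, we get
$$\Phi(x+h)\le CK^N1_{2B}(x)\le CK^{N+d}1_B(x)\le CK^d\Phi(x)\le C\Phi(x).$$
So $\Phi$ is moderate, and therefore positive everywhere. Lemma 4(b) proves (4).

**Parts (i) and (ii).** Let $g=f/q$. We show that $\varphi\asymp\Psi_g$ in both cases.

In $K^d1_B$, restrict to $|z_1|\ge\dots\ge|z_d|$. Then $|x_{i-1}|\le1+d|z_i|$. Doubling and symmetry in the $z_i$ give $\varphi\ge cK^d1_B\ge c\Psi_g$.

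Since $\Psi_g\ge c1_B$, the upper bound follows from (4) once we prove $K\Psi_g\le C\Psi_g$. For any fixed $C_2$, the jumps with $|z|\le C_2(1+|x|)$ contribute to $K\Psi_g(x)$ at most
$$C(\mu_g*\Psi_g)(x)\le C\Psi_g(x),$$
by doubling and Lemma 5. It remains to treat the longer jumps.

*Finite support.* We first show that $\Psi_g\asymp\sum_e\prod_ig(|t_i^e|)$. The lower bound comes from jumps along each basis $e$. For the upper bound, Lemma 5 reduces every family of directions to independent subfamilies. Complete such a subfamily to a basis $e\subset\operatorname{supp}\sigma$. Its jumps reach $x+B$ only if their lengths are within $C$ of the corresponding coordinates $t_i^e(x)$ and the other coordinates are bounded. This gives the upper bound.

Now let $\theta\in\operatorname{supp}\sigma$ and $|r|>C_2(1+|x|)$, with $C_2$ large. Each $|t_i^e(x+r\theta)|$ is at least $|t_i^e(x)|$. Hence $\Psi_g(x+r\theta)\le C\Psi_g(x)$, which handles the long jumps.

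*The plane.* Let the line $\mathcal L=x+\mathbb R\theta$ be at distance $h\le|x|$ from the origin. We claim that, uniformly in $\mathcal L$,
$$\int_{\mathcal L}\Psi_g\le Cg(h)\le C'\int_{\mathcal L\cap B(0,C_3(1+h))}\Psi_g.\tag{23}$$
Write $\mathcal L=\{y:y\cdot e=h\}$ with $|e|=1$. If $b=|\theta'\cdot e|>0$, the image of $\xi_{\theta'}$ under $z\mapsto z\cdot e$ has density $b^{-1}g(|v|/b)$. This is at most $Cg(|v|)$ for $|v|\ge1$.

The first integral in (23) is at most $2\mu_g^{\otimes2}\{|(z_1+z_2)\cdot e-h|\le1\}$. On this set one of the numbers $|z_i\cdot e|$ is at least $(h-1)/2$. This proves the first inequality for $h\ge3$; it is trivial for $h<3$.

For the second inequality use $\Psi_g\ge c\mu_g*1_B$. By (F2), each frame has a vector $\theta_i$ with $r_0\theta_i\in\mathcal L$ for some $|r_0|\le Ch$. For $|r-r_0|\le\frac12$, the ball $r\theta_i+B$ contains a unit segment of $\mathcal L$. Integrating over $r$ and over frames proves (23).

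Take $C_2=C_3+1$. Since $f$ is decreasing, (23) shows that along each direction the long jumps contribute at most a constant times the short ones. ∎

## 6. Proof of Theorem 3

The $i$-th component of $X$ has Lévy density $c|y|^{-d_i-\alpha_i}$ if $m_i=0$. If $m_i>0$, the density is $c|y|^{-(d_i+\alpha_i)/2}\mathsf K_{(d_i+\alpha_i)/2}(m_i|y|)$, where $\mathsf K$ is the modified Bessel function (see [KSi]). In both cases it is at least $cF_i$ everywhere and at most $CF_i$ for $|y|>1$. So Lemma 4 applies with $\mu=\sum_i\mu_i$, where $\mu_i$ is the measure $F_i(y)dy$ on the $i$-th coordinate subspace.

We need the known inequality $F_i*F_i\le CF_i$ (cf. [KL, KSc]), whose proof is short. By symmetry, restrict the convolution at $x\neq0$ to $|y|\le|x-y|$. Then $|x-y|\ge|x|/2$, which suffices if $m_i=0$. If $m_i>0$, use also $|x-y|\ge|x|-y\cdot e$ with $e=x/|x|$. This gives
$$F_i*F_i(x)\le CF_i(x)\int e^{-m_i(|y|-y\cdot e)}(1+|y|)^{-(d_i+\alpha_i+1)/2}dy.$$
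The integral is finite, because the spherical mean of the exponential is $O(|y|^{-(d_i-1)/2})$.

**Lower bound.** In Lemma 4(a), keep the $n$ jumps that send the blocks $\pi(n),\dots,\pi(1)$ successively into their unit balls. Since $U$ and the $F_i$ are moderate, this gives the $\pi$-th term of (6).

**Upper bound.** Let $W=\Lambda+U$ with $\Lambda\ge1$. For $S\subset\{1,\dots,n\}$ define
$$g_\emptyset=1,\qquad g_S(x)=W(x^S)^{-1}\sum_{i\in S}g_{S\setminus\{i\}}(x).$$
Thus $g_S$ is the sum of $\prod_kW(x^{S_k})^{-1}$ over all orderings of $S$, where $S_k$ consists of the first $k$ elements. It depends only on $x^S$. For $i\in S$,
$$g_S\le\frac n\Lambda\,g_{S\setminus\{i\}},\qquad g_{S\setminus\{i\}}\le Wg_S.\tag{24}$$
The second inequality follows from the definition, since $W(x^S)\le W(x)$. For the first, set $x_i=0$, which does not decrease $g_S$. Then bound by $1/\Lambda$ the factor at the step where $i$ is added. What remains is a term of $g_{S\setminus\{i\}}$, and each such term arises $|S|$ times.

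Put
$$\Phi_S(x)=g_S(x)\prod_{i\in S}F_i(x_i)\prod_{i\notin S}1_{\{|x_i|\le1\}},\qquad\Phi=\sum_S\Lambda^{|S|}\Phi_S.$$
By (24) and $F_i*F_i\le CF_i$,
$$\mu_i*\Phi_S\le CW\Phi_{S\cup\{i\}}\quad(i\notin S),\qquad\mu_i*\Phi_S\le C\Lambda^{-1}W\Phi_S\quad(i\in S),$$
with $C$ independent of $\Lambda$. Hence $\mu*\Phi\le C\Lambda^{-1}W\Phi$. For a large fixed $\Lambda$, this is at most $\varepsilon U\Phi$ outside a ball.

On the support of $\Phi_S$, the blocks outside $S$ are bounded. Using the orderings that list these blocks first, we get $\Phi_S\le C\Phi_{\{1,\dots,n\}}$. So $\Phi$ is comparable to the right side of (6). In particular it is bounded, positive and moderate. Lemma 4(b) proves (6).

**The IU criterion.** Suppose IU holds. As in Section 4.1, for $t\le1$,
$$\tfrac12e^{-CtU(x)}\le T_t1_{B(x,r_0)}(x)\le C_t\varphi(x)\le C_tF(x),$$
where $C$ and $r_0$ do not depend on $t$. Since $t$ can be arbitrarily small, $U/\log(1/F)\to\infty$.

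Conversely, assume this limit. Let $D_k$ be the closure of $\{V\le2^k\}$, and put $\tau_k=\tau_{D_k}$. Since $\log(1/\Phi)\le C+\log(1/F)+n\log U$, we have $\inf_{D_k}\Phi\ge e^{-o(2^k)}$. On $\{\tau_k\le t<\tau_{k-1}\}$,
$$e_V(t)\le e^{-t2^{k-2}}e_{V/2}(\tau_k).$$
Choose $k_0$ so that $D_{k_0}$ contains the ball from Lemma 4(b). Then (8) gives
$$T_t1\le C\Phi\Big(1+\sum_{k>k_0}e^{-t2^{k-2}+o(2^k)}\Big)\le C_t\varphi$$
for every $t>0$. By (7), the semigroup is IU. ∎
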